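# Smooth one-dimensional quantum field theories from one integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benini, Perin and Schenkel constructed a stack of smooth one-dimensional algebraic quantum field theories (AQFTs). They proved that it contains the scalar field with smoothly varying mass and the $U(1)$-equivariant Dirac field. We give a short, self-contained proof. One fibre integral identifies the linear observables with a fixed two-dimensional model, in which embeddings of spacetimes and changes of parameters both act as the identity. The argument also covers zero and negative squared mass.

## 1. Previous work and what is new

The main result of [BPS] is spread over several statements, numbered here as in the version of October 2021:

- Spacetimes, algebras, linear observables and smooth theories form stacks (3.5, 3.12, 3.14, 4.1, 4.4).
- Canonical quantization is a stack morphism (4.3, 4.5).
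- The scalar field gives a smooth family of smooth theories, and the Dirac field gives a $U(1)$-equivariant smooth theory (5.14–5.16).

We prove all of this, for the same objects and the same structure maps. To my knowledge, [BPS] contains the only previous proof.

The main difficulty is base change. Pullback of sheaves of modules is an algebraic tensor product, but a test function on a pulled-back family need not be, even locally, a finite combination of pulled-back test functions. One must show that this defect disappears modulo the equation of motion. The construction in [BPS] has five steps:

1. Construct Green operators locally and glue them.
2. Prove a four-term exact sequence, identifying observables with solutions.
3. Solve a parametrized Cauchy problem on a global section.
4. Use formal self-adjointness and uniqueness of Green operators to show that the Poisson form is well defined and natural.
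5. Follow base change through observables, solutions and Cauchy data.

**The new proof.** We replace this chain by one elementary lemma about the integral
$$\mu_T(\varphi)=\int\varphi\cdot\bigl(\cos mT,\ m^{-1}\sin mT\bigr)\,dT,$$
where $T$ is a proper-time function, called a *clock*. If $T$ vanishes on a section, $\mu_T$ agrees, up to sign and order, with the isomorphism that [BPS] obtain from steps 1–3. The gain comes from using the integral directly, and from letting it depend on a clock rather than a section. Clocks pull back along both embeddings and base changes, so invariance of the form and invertibility of base change follow by substitution in the integral. The solution sheaf, the Cauchy problem and the four-term sequence are not needed.

For quantization, [BPS] use stacks of involutive monoidal categories, two adjunctions and pasted coherence isomorphisms. We use one universal property, for bosons and fermions together. Descent is routine in both treatments.

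Two by-products are a closed form for both theories and the extension from $m^2>0$ to all real $m^2$.

**Credit.** The ingredients are classical: Lagrange's identity, variation of constants, the compactly supported Poincaré lemma [BT, §§4, 6], and extension of scalars for Clifford algebras [Bo, §9]. Local proper-time coordinates appear in [BPS]. Without parameters, the reduction of one-dimensional spacetimes to time translations appears in [BCS, Appendix A]. We use no result of these works, only calculus, partitions of unity and the basic formalism of bundles, sheaves and stacks.

## 2. Definitions and statement

Write $\mathcal O_U$ and $\mathcal O^{\mathbb C}_U$ for the sheaves of real and complex smooth functions on a manifold $U$. Formulas involving sheaves refer to local sections.

A *stack* is a pseudofunctor $\mathbf{Man}^{\rm op}\to\mathbf{Cat}$ whose objects and morphisms glue along open covers. A *stack morphism* is a pseudonatural transformation, so its comparison maps must be invertible. A manifold $S$ defines the stack $\underline S=C^\infty(-,S)$. The category $\mathrm{Map}(X,Y)(S)$ consists of the morphisms $X\times\underline S\to Y$ and their modifications.

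For each manifold $U$, consider four categories.

- $\mathbf{Loc}(U)$ consists of smooth fibre bundles $\pi:M\to U$ with fibre an open interval, equipped with a nowhere vanishing vertical 1-form $E$. Morphisms are open embeddings over $U$ that preserve $E$.
- $\mathbf{Alg}(U)$ consists of sheaves of unital associative $\mathcal O^{\mathbb C}_U$-algebras with an antilinear, order-reversing involution.
- $\mathbf{Po}(U)$ consists of $\mathcal O_U$-modules $W$ with an antisymmetric bilinear form $\tau$.
- $\mathbf{IP}(U)$ consists of $\mathcal O^{\mathbb C}_U$-modules $V$ with an antilinear involution and a symmetric bilinear form $b$ satisfying $b(v^*,w^*)=\overline{b(v,w)}$.

In the last three, morphisms preserve all structure, and no finiteness is assumed. A map $h:U'\to U$ acts by pullback of bundles, or by
$$h^*F=\mathcal O_{U'}\otimes_{h^{-1}\mathcal O_U}h^{-1}F .$$
These are the definitions of [BPS], with maps out of tensor products written as bilinear maps.

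Let $M\in\mathbf{Loc}(U)$. Let $\partial$ be the vertical vector field with $E(\partial)=1$, denoted $*_{\rm v}d_{\rm v}$ in [BPS], and write $\varphi'=\partial\varphi$. For $\Sigma\subset M$, let $J^\pm(\Sigma)$ be its future or past along the fibres, including $\Sigma$ itself. We use the following sheaves on $U$:

- $\mathcal C=\pi_*\mathcal O_M$, the smooth functions on $M$;
- $\mathcal C^\pm\subset\mathcal C$, the functions supported, locally over $U$, in $J^\pm$ of a section;
- $\mathcal D=\mathcal D_M=\mathcal C^+\cap\mathcal C^-$, the test functions.

For $\varphi\in\mathcal D$, write $\int\varphi\in\mathcal O_U$ for the fibre integral of $\varphi E$.

Let $P$ be a vertical differential operator on $\mathcal C\otimes\mathbb K^n$, with $\mathbb K=\mathbb R$ or $\mathbb C$. *Green operators* for $P$ are inverses $G^\pm$ of $P$ on $\mathcal C^\pm\otimes\mathbb K^n$ such that $\operatorname{supp}G^\pm\varphi\subset J^\pm(\operatorname{supp}\varphi)$. The *propagator* is $G_P=G^+-G^-$, defined on test functions.

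**Theorem.**

**(A)** $\mathbf{Loc}$, $\mathbf{Alg}$, $\mathbf{Po}$, $\mathbf{IP}$ and $\mathbf{AQFT}:=\mathrm{Map}(\mathbf{Loc},\mathbf{Alg})$ are stacks.

**(B)** The relations $vw-wv=i\tau(v,w)$ and $vw+wv=b(v,w)$ define stack morphisms $\mathrm{CCR}:\mathbf{Po}\to\mathbf{Alg}$ and $\mathrm{CAR}:\mathbf{IP}\to\mathbf{Alg}$.

**(C)** For $M\in\mathbf{Loc}(U)$ and $\lambda\in C^\infty(U,\mathbb R)$, the operator $P=\partial^2+\lambda$ has Green operators. The formulas
$$\mathcal W(M,\lambda)=\mathcal D/P\mathcal D,\qquad \tau(\varphi,\psi)=\int\varphi\,G_P\psi$$
define a stack morphism $\mathcal W:\mathbf{Loc}\times\underline{\mathbb R}\to\mathbf{Po}$. Hence every smooth $m:S\to(0,\infty)$ gives a smooth $S$-family of smooth theories, namely the pullback of $\mathrm{CCR}\circ\mathcal W\in\mathbf{AQFT}(\mathbb R)$ along $m^2$.

**(D)** The operator $D=\operatorname{diag}(i\partial,-i\partial)$ has Green operators. The formulas
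$$\mathcal L(M)=\frac{\mathcal D\otimes\mathbb C^2}{D(\mathcal D\otimes\mathbb C^2)},\qquad \varphi^*=(\overline{\varphi_2},\overline{\varphi_1}),\qquad b(\varphi,\psi)=\int\varphi^{\mathsf T}\begin{pmatrix}0&i\\-i&0\end{pmatrix}G_D\psi$$
define a stack morphism $\mathcal L:\mathbf{Loc}\to\mathbf{IP}$. Let $B(U)$ be the one-object groupoid with morphisms $C^\infty(U,U(1))$. Letting $g$ act by $\operatorname{diag}(g,g^{-1})$ extends $\mathcal L$ to a pseudonatural transformation $\mathbf{Loc}\times B\to\mathbf{IP}$. Hence $\mathrm{CAR}\circ\mathcal L$ is a $U(1)$-equivariant smooth theory.

In (C) and (D), embeddings act by extension by zero, and the comparison maps are induced by pullback of functions.

### What must be checked

A linear map $h^*F\to F'$ is the same as an $\mathcal O_U$-linear map $h^\sharp:F\to h_*F'$, that is, a rule for pulling back local sections. The sections $1\otimes v$ generate $h^*F$, so identities between such maps can be checked on them.

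Let $Y$ be $\mathbf{Alg}$, $\mathbf{Po}$ or $\mathbf{IP}$. A pseudonatural transformation $X\to Y$ therefore consists of functors $\Phi:X(U)\to Y(U)$ and rules $h^\sharp:\Phi(x)\to h_*\Phi(h^*x)$ with two properties.

**(i)** The rules are natural in $x$. They satisfy $(hk)^\sharp=k^\sharp h^\sharp$ and $\mathrm{id}^\sharp=\mathrm{id}$, under the identifications $(hk)^*x\cong k^*h^*x$ and $\mathrm{id}^*x\cong x$.

**(ii)** The induced comparison maps $h^*\Phi(x)\to\Phi(h^*x)$ are isomorphisms in $Y(U')$.

## 3. Calculus along the fibres

**Primitives.** Locally over $U$ we have $M=U_0\times\mathbb R$ and $E=\ell(x,t)\,dt$, with $\ell>0$. In such a chart, $\mathcal C^\pm$ consists of the functions that vanish for $\mp t$ large, locally uniformly in $x$. For $\varphi\in\mathcal C^\pm$, the function
$$I^\pm\varphi(x,t)=\int_{\mp\infty}^t\varphi(x,s)\,\ell(x,s)\,ds$$
is therefore smooth. It lies in $\mathcal C^\pm$ and is independent of the chart. The fundamental theorem of calculus gives
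$$I^\pm=\partial^{-1}\ \text{ on }\mathcal C^\pm,\qquad I^+\varphi-I^-\varphi=\int\varphi\ \text{ and }\ \int\varphi'=0\ \text{ for }\varphi\in\mathcal D.\tag{1}$$

The function $I^+\varphi$ vanishes outside $J^+(\operatorname{supp}\varphi)$, and this set is closed. Indeed, suppose $(x_n,t_n)\to(x,t)$ and $(x_n,s_n)\in\operatorname{supp}\varphi$ with $s_n\le t_n$. The $s_n$ are bounded because $\varphi\in\mathcal C^+$. Any limit point $s$ satisfies $s\le t$ and $(x,s)\in\operatorname{supp}\varphi$. The same argument applies to $I^-$. Thus $I^\pm$ are Green operators for $\partial$.

**Clocks and bumps.** A *clock* is a function $T\in C^\infty(M)$ with $T'=1$. A *bump* is a section $\rho\in\mathcal D(U)$ with $\int\rho=1$. In a chart, take $T=\int_0^t\ell\,ds$ and $\rho=\beta(t)/\ell$, where $\beta\in C_c^\infty(\mathbb R)$ has integral one. Both conditions survive averaging with a partition of unity on $U$. Hence every family has a clock and a bump.

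**Moving test functions.** A morphism $f:M\to N$ gives extension by zero, $f_*:\mathcal D_M\to\mathcal D_N$. To see that this is well defined, work locally over $U$, where the support lies between two sections. The map $f$ takes the region between them onto the region between their images, which is closed in $N$.

A map $h:U'\to U$, with projection $\bar h:h^*M\to M$, gives $h^\sharp\varphi=\varphi\circ\bar h$. This is a test function because sections pull back.

Fibre by fibre, one sees that both operations are functorial, commute with $\partial$, and satisfy $h^\sharp f_*=(h^*f)_*h^\sharp$. Both are $\mathcal O_U$-linear. So they descend to the quotients in (C) and (D), and property (i) holds there.

## 4. The free fields

### The scalar field

Put
$$A_\lambda=\begin{pmatrix}0&-\lambda\\1&0\end{pmatrix},\qquad R_\lambda(t)=\exp(tA_\lambda),\qquad \omega(z,w)=z_2w_1-z_1w_2 .$$
Choose a clock $T$, and let $e:M\to\mathbb R^2$ be the first column of $R_\lambda(T)$. For $\lambda=m^2>0$, this is $e=(\cos mT,\ m^{-1}\sin mT)$. The second column of $R_\lambda(T)$ is $e'$. Since $A_\lambda^2=-\lambda$ and $\det R_\lambda=1$, we have
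$$e''=-\lambda e,\qquad \omega(e',e)=1,\qquad (P\varphi)\,e=(\varphi'e-\varphi e')'.\tag{2}$$
Define
$$\mu_T:\mathcal D\to\mathcal O_U^2,\qquad \mu_T\varphi=\int\varphi\,e .$$

**Lemma.** The operator $P$ has Green operators. The map $\mu_T$ induces an isomorphism $\mathcal D/P\mathcal D\cong\mathcal O_U^2$, and
$$\tau(\varphi,\psi)=\omega(\mu_T\varphi,\mu_T\psi).\tag{3}$$

*Proof.* For $\varphi\in\mathcal C^\pm$, put $G^\pm\varphi=\omega\bigl(e,I^\pm(\varphi e)\bigr)$. These operators inherit the support property from $I^\pm$. By (1) and (2),
$$G^\pm P\varphi=\omega(e,\varphi'e-\varphi e')=\varphi .$$
Since $\omega(e,e)=0$, we have $(G^\pm\varphi)'=\omega\bigl(e',I^\pm(\varphi e)\bigr)$. Differentiating again gives $(G^\pm\varphi)''=-\lambda G^\pm\varphi+\varphi$. So $G^\pm$ are Green operators, and (1) gives
$$G_P\psi=\omega(e,\mu_T\psi).\tag{4}$$
Multiplying by $\varphi$ and integrating proves (3).

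By (1) and (2), $\mu_TP=0$. Conversely, suppose $\mu_T\varphi=0$. By (4), $G^+\varphi=G^-\varphi$, so this function lies in $\mathcal D$. Hence $\varphi=PG^+\varphi\in P\mathcal D$.

Finally, let $z\in\mathcal O_U^2$. Since $e,e'$ form a basis at each point, we can write $z=ue+ve'$ with $u,v\in\mathcal C$. For a bump $\rho$, integration by parts gives
$$\mu_T\bigl(\rho u-(\rho v)'\bigr)=\int\rho\,(ue+ve')=\int\rho z=z .\qquad\blacksquare$$

**Proof of (C).** By the Lemma, each clock identifies $\mathcal W(M,\lambda)$ with the object $(\mathcal O_U^2,\omega)$ of $\mathbf{Po}(U)$. In particular, $\tau$ is well defined on the quotient and antisymmetric.

Let $f:M\to N$ be a morphism and $T$ a clock on $N$. Then $T\circ f$ is a clock on $M$, and
$$\mu_T(f_*\varphi)=\mu_{T\circ f}(\varphi).$$
In these coordinates $f_*$ is the identity, so it preserves $\tau$.

Let $h:U'\to U$ be smooth and $T$ a clock on $M$. Then $T\circ\bar h$ is a clock on $h^*M$. Using the parameter $\lambda\circ h$ there, we have
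$$\mu_{T\circ\bar h}(h^\sharp\varphi)=\mu_T(\varphi)\circ h .$$
In these coordinates the comparison map is the canonical isomorphism $h^*(\mathcal O_U^2,\omega)\cong(\mathcal O_{U'}^2,\omega)$. This proves (ii), and (i) was checked in §3. $\blacksquare$

The morphism of [BPS, 5.14] is the special case $M\mapsto\mathcal W(M\times S,\ m^2\circ\mathrm{pr}_S)\in\mathbf{Po}(U\times S)$, with base change along $h\times\mathrm{id}_S$.

### The Dirac field

**Proof of (D).** By §3, the operators $\operatorname{diag}(-iI^\pm,iI^\pm)$ are Green operators for $D$. Hence $G_D\psi=(-i\int\psi_1,\ i\int\psi_2)$.

The map $\int:\mathcal D\to\mathcal O_U$ is onto, because $\int a\rho=a$. Its kernel contains $\partial\mathcal D$ by (1). Conversely, if $\int\varphi=0$, then $I^+\varphi=I^-\varphi$ is a primitive of $\varphi$ in $\mathcal D$.

Componentwise integration therefore identifies $\mathcal L(M)$ with $(\mathcal O_U^{\mathbb C})^2$. Substituting the formula for $G_D$, the involution and the form become
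$$z^*=(\overline{z_2},\overline{z_1}),\qquad b(z,w)=-(z_1w_2+z_2w_1).\tag{5}$$
This is an object of $\mathbf{IP}(U)$. Moreover,
$$\int f_*\varphi=\int\varphi,\qquad \int h^\sharp\varphi=\Bigl(\int\varphi\Bigr)\circ h .$$
So embeddings again act as the identity, and the comparison maps are the canonical isomorphisms. Thus $\mathcal L$ is a stack morphism.

The action $z\mapsto(gz_1,g^{-1}z_2)$ preserves (5), because $|g|=1$. It commutes with $f_*$, and $h^\sharp$ intertwines the actions of $g$ and $g\circ h$. Hence (i) and (ii) hold on $\mathbf{Loc}\times B$.

Composing with CAR gives a pseudonatural transformation $B\to\mathbf{AQFT}$. Since the target is a stack, it extends to the stackification $[\mathrm{pt}/U(1)]$ of $B$. This is the definition of an equivariant theory in [BPS]. $\blacksquare$

## 5. Quantization and descent

This section is independent of §§3–4.

**Proof of (B).** For CAR, put $\varepsilon=1$. For CCR, put $\varepsilon=-1$, $V=W\otimes_{\mathbb R}\mathbb C$ and $b=i\tau$, with complex conjugation as the involution. This passage from $W$ to $V$ commutes with pullback.

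In both cases the quantized algebra $Q(V)$ is the tensor algebra sheaf of $V$ modulo the ideal generated by
$$r(v,w)=vw+\varepsilon\,wv-b(v,w)1 .$$
The coequalizers in [BPS] impose exactly these relations. In both cases $\overline{b(v,w)}=b(w^*,v^*)$, so $r(v,w)^*=r(w^*,v^*)$. Hence the order-reversing involution descends, and $Q$ is a functor to $\mathbf{Alg}(U)$.

For $h:U'\to U$, the rule $v\mapsto1\otimes v$ respects the relations and the involution. It therefore extends to a $*$-algebra map $h^\sharp:Q(V)\to h_*Q(h^*V)$. Property (i) holds because it holds on generators.

We check (ii) on the stalk at $x\in U'$. Stalks commute with tensor algebras and quotients. With $K=\mathcal O^{\mathbb C}_{U,h(x)}$ and $K'=\mathcal O^{\mathbb C}_{U',x}$, the comparison map is
$$K'\otimes_KQ(V_{h(x)})\longrightarrow Q(K'\otimes_KV_{h(x)}).$$
A homomorphism from either side to a $K'$-algebra $Z$ is the same as a $K$-linear map $V_{h(x)}\to Z$ satisfying the relations. For the right side, this uses that $r$ is bilinear. The comparison map respects these descriptions, so it is an isomorphism. $\blacksquare$

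**Proof of (A).** Fibre bundles, vertical forms and form-preserving bundle maps glue along open covers of the base. The embedding condition is automatic: a map over $U$ that preserves $E$ has positive derivative on each fibre, so it is an injective local diffeomorphism. Thus $\mathbf{Loc}$ is a stack.

Sheaves of modules glue, as do their linear, antilinear and bilinear maps, and identities between such maps are local. Thus $\mathbf{Alg}$, $\mathbf{Po}$ and $\mathbf{IP}$ are stacks.

Finally, let $(F_\alpha)$ be a descent datum for $\mathbf{AQFT}$ on a cover $(S_\alpha)$ of $S$. Given $M\in\mathbf{Loc}(U)$ and $a:U\to S$, put $U_\alpha=a^{-1}(S_\alpha)$. The algebras $F_\alpha(M|_{U_\alpha},a|_{U_\alpha})$ form a descent datum on $(U_\alpha)$. Let $F(M,a)$ be the glued algebra. Morphisms in $\mathbf{Alg}$ glue uniquely, so the actions of embeddings and the comparison isomorphisms glue too. Their axioms hold because they hold locally. This gives $F\in\mathbf{AQFT}(S)$ inducing the datum. Morphisms of descent data glue uniquely in the same way, component by component. $\blacksquare$

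This completes the proof of the Theorem.

## 6. Complements

### Closed form of the theories

Choose a clock $T_M$ on every family. Two clocks differ by a function $a$ on the base, and the group law for $R_\lambda$ gives $\mu_{T+a}=R_\lambda(a)\mu_T$. By §4, the scalar theory is isomorphic to
$$(M,\lambda)\longmapsto(\mathcal O_U^2,\omega),\qquad (f:M\to N)\longmapsto R_\lambda(T_N\circ f-T_M),$$
with comparison matrices $R_{\lambda\circ h}(T_{h^*M}-T_M\circ\bar h)$. By (B), applied to $U\to\mathrm{pt}$, its quantum algebra is the pullback of the single Weyl algebra $\mathrm{CCR}(\mathbb R^2,\omega)$.

The Dirac theory is the constant theory defined by (5). The sign of $b$ there follows the conventions of [BPS], and gives $\theta\theta^*+\theta^*\theta=-1$ for $\theta=(1,0)$. Replacing $b$ by $-b$ gives the usual positive sign and changes nothing in the proof.

### The remaining statements of [BPS]

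The following statements were not needed above. We prove them so that nothing in [BPS, §5] is lost.

**The exact sequence [BPS, 5.7].** *If a vertical differential operator $P$ has Green operators, then*
$$0\to\mathcal D\xrightarrow{P}\mathcal D\xrightarrow{G_P}\mathcal C\xrightarrow{P}\mathcal C\to0$$
*is exact over every open subset of $U$.* We suppress the factor $\mathbb K^n$. Compare [BGP, Theorem 3.4.7] for the version without parameters.

Over every open set, the sequence
$$0\to\mathcal D\xrightarrow{\ \varphi\mapsto(\varphi,\varphi)\ }\mathcal C^+\oplus\mathcal C^-\xrightarrow{\ (u,v)\mapsto u-v\ }\mathcal C\to0$$
is exact. Surjectivity follows from $u=u\,I^+\rho-u\,I^-\rho$. The operator $P$ acts on this sequence and is bijective in the middle. By the snake lemma, $P$ is injective on $\mathcal D$ and surjective on $\mathcal C$, and the connecting map $\ker(P|_{\mathcal C})\to\mathcal D/P\mathcal D$ is bijective. That map sends $G_P\varphi$ to $[\varphi]$, so $G_P$ induces its inverse. $\blacksquare$

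**The Cauchy problems [BPS, 5.12–5.13].** *Both equations have a unique smooth solution for arbitrary smooth Cauchy data on any section.*

If $u''+\lambda u=0$, then (2) shows that $z=u'e-ue'$ is constant along fibres and that $u=\omega(e,z)$. Conversely, every $z\in\mathcal O_U^2$ gives a solution $\omega(e,z)$. Its Cauchy data are the restrictions of $\omega(e,z)$ and $\omega(e',z)$ to the section. These depend invertibly on $z$, because $\omega(e',e)=1$. The solutions of $Du=0$ are exactly the functions constant along fibres. $\blacksquare$

**Smooth automorphisms [BPS, §§3.3, 5.3].** For a smooth theory $\mathfrak A$, let $\mathrm{Aut}(\mathfrak A)(S)$ be the automorphism group of its pullback to $S$. This is a sheaf of groups by (A). For the Dirac theory, let $g\in C^\infty(S,U(1))$ act at $(M,\ a:U\to S)$ through $g\circ a$. By (D), this defines a homomorphism of sheaves $\underline{U(1)}\to\mathrm{Aut}(\mathrm{CAR}\circ\mathcal L)$.
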